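\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\set}[2]{\{#1\mid#2\}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Rl}{\real_\ell}
\newcommand{\Smyth}{\mathcal{Q}}

\title{Short proofs that minimal, point-continuous and continuous valuations differ on dcpo's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goubault-Larrecq and Jia showed by two examples that, on dcpo's, a
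point-continuous valuation may fail to be minimal and a continuous valuation
may fail to be point-continuous. We give short, elementary proofs of both
results.
\begin{enumerate}
\item On Johnstone's dcpo, each bounded continuous valuation has the form
$\theta+r\mu$, where $\theta$ is discrete and $\mu$ gives value $1$ to all
nonempty opens. It is always point-continuous, and it is minimal only if $r=0$.
The decomposition takes one application of Scott-continuity, and
non-minimality takes one exchange of suprema.
\item Lebesgue measure induces a continuous valuation that is not
point-continuous on the dcpo of nonempty countable compact subsets of $\real$.
The same proof covers the original example on the Smyth powerdomain of the
Sorgenfrey line.
\end{enumerate}
\end{abstract}

\section{Introduction}

Since the work of Jones and Plotkin~\cite{jones89}, probabilistic programs have
been interpreted by continuous valuations on dcpo's. Two subclasses are useful
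because they obey a Fubini theorem~\cite{monad-m}. One consists of Heckmann's
point-continuous valuations~\cite{heckmann96}. The other consists of the minimal
valuations, which are generated from the simple ones by directed suprema.
Minimality implies point-continuity, which implies continuity. Goubault-Larrecq
and Jia~\cite{GJ} proved that neither implication can be reversed on dcpo's.
This note reproves their theorems, for the same examples and with no additional
hypotheses.

Their first example lives on Johnstone's dcpo $\J$. They begin by writing each
bounded continuous valuation on $\J$ as $\theta+r\mu$~\cite[Theorem~3.4]{GJ}.
For this they remove the atoms of finite height, show that what is left is a
continuous valuation, transfer it to the space of maximal points, and apply a
separate classification for the cofinite topology. They then show, by an
iterated estimate, that $\theta+r\mu$ is not minimal when
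$r>0$~\cite[Proposition~3.12, Theorem~3.13]{GJ}. Another route to non-minimality
was found recently by Ji and Xu~\cite[Theorem~3.2, Corollary~3.5]{JX}, who prove
that minimal subprobability valuations are discrete on every countable dcpo.
They replace a directed family by an increasing sequence, and realize that
sequence by increasing random variables through Edwards' version of Strassen's
coupling theorem. They also extend the decomposition to finite powers of
$\J$~\cite[Theorem~6.1]{JX}.

In Section~\ref{sec:johnstone} we replace these arguments by two computations.
Let $D_k$ be the union of columns $0,\dots,k$ of $\J$, and let $M$ be the set of
maximal points. If $U$ is open and nonempty, then $U\cup D_k$ is open for large
$k$, and Scott-continuity along this one chain gives the decomposition. Next,
although $\theta(D_k)$ is not monotonic in the discrete valuation $\theta$, the
sum $\theta(D_k)+\theta(M)$ is. Exchanging the supremum over $\theta$ with the
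supremum over $k$ gives non-minimality.

The second example of~\cite{GJ} is the image of Lebesgue measure in the Smyth
powerdomain of the Sorgenfrey line. In Section~\ref{sec:second} we keep the idea
of the original proof and shorten it. What it needs is a dcpo of countable
compact sets that contains the convergent sequences with their limits, and the
ordinary real line already provides one. The Sorgenfrey line is then handled by
a single lemma, with no order-theoretic study of its compact sets.

\section{Preliminaries}

Our terminology follows~\cite{gierz03}. Dcpo's always carry the Scott topology,
and $\N=\{0,1,\dots\}$.

\subsection{Valuations}

Let $\OO X$ be the lattice of opens of a space $X$. A \emph{valuation} is a
monotonic map $\nu\colon\OO X\to[0,\infty]$ with $\nu(\emptyset)=0$ and
$\nu(U)+\nu(V)=\nu(U\cup V)+\nu(U\cap V)$. We call it \emph{bounded} if
$\nu(X)<\infty$, and \emph{continuous} if it sends directed unions to suprema.
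We call it \emph{point-continuous} if, whenever $0\le t<\nu(U)$, some finite
$A\subseteq U$ satisfies $\nu(V)>t$ for all opens $V\supseteq A$. Under the
pointwise order the continuous valuations form a dcpo $\VV X$, with pointwise
directed suprema.

A countable sum $\theta=\sum_n r_n\delta_{x_n}$ of Dirac valuations, with
$r_n\in[0,\infty[$, is \emph{discrete}, and a finite one is \emph{simple}. For
each discrete $\theta$ we fix such an expression, and put
$\theta(B)=\sum_{x_n\in B}r_n$ for every $B\subseteq X$. This is countably
additive in $B$. The \emph{minimal} valuations are the members of the least
subset of $\VV X$ that contains the simple valuations and is closed under
directed suprema.

A space is \emph{hereditarily Lindel\"of} if each union of opens is the union of
countably many of them. A directed family of opens then contains an increasing
sequence with the same union, so every Borel measure restricts to a continuous
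valuation.

\subsection{Crescents}

A \emph{crescent} is the intersection of an open set and a closed set, that is,
a set $U\setminus V$ with $V\subseteq U$ both open. We use the classical
Smiley--Horn--Tarski theorem~\cite[Section~IV-9]{gierz03}: \emph{a bounded
valuation $\nu$ has a unique nonnegative, finitely additive extension to the
ring of sets generated by $\OO X$.} We write $\nu$ for the extension too, so
that $\nu(U\setminus V)=\nu(U)-\nu(V)$. For bounded discrete valuations this
agrees with the notation above.

\section{Not every point-continuous valuation is minimal}
\label{sec:johnstone}

\subsection{The open subsets of $\J$}

\begin{definition}[Johnstone~\cite{johnstone81}]
The dcpo $\J$ is the set $\N\times(\N\cup\{\infty\})$, in which $(a,b)\le(c,d)$
means that $a=c$ and $b\le d$, or that $d=\infty$ and $b\le c$.
\end{definition}

For $j,k,n\in\N$ we write:
\begin{itemize}
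\item $T_{j,n}=\set{(j,b)}{n\le b\le\infty}$, and call this a \emph{tail} of the
\emph{column} $T_{j,0}$;
\item $D_k=T_{0,0}\cup\dots\cup T_{k,0}$;
\item $M=\set{(j,\infty)}{j\in\N}$, the set of maximal points.
\end{itemize}
Anything above a point lies in the same column or in $M$. A directed set with no
greatest element is an infinite subset of one column, and its supremum is the
top of that column. Hence \emph{an open set meets each column in a tail or not
at all}, and \emph{a set that meets every column in a tail is open}.

\begin{lemma}\label{lemma:J}
\begin{enumerate}
\item[(1)] Every tail is a crescent.
\item[(2)] A nonempty open set $U$ contains all but finitely many points of $M$,
and $U\cup D_k$ is open for all large $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The tail $T_{j,n}$ is the intersection of the open set
$T_{j,n}\cup\bigcup_{a\ne j}T_{a,j+1}$ with the closed set $\da(j,\infty)$.

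(2) The set $U$ contains some $(a,b)$ with $b$ finite, hence $(c,\infty)$ for
all $c\ge b$. So for $k\ge b$, the set $U\cup D_k$ meets every column in a tail.
\end{proof}

Put $\mu(\emptyset)=0$, and $\mu(U)=1$ for all other opens $U$ of $\J$. By (2)
any two nonempty opens intersect, so $\mu$ is a valuation. It is clearly
continuous.

\subsection{Decomposing valuations on $\J$}

\begin{theorem}\label{thm:decomposition}
Let $\nu$ be a bounded continuous valuation on $\J$, and let
\[
r=\nu(\J)-\sup_k\nu(D_k)\ge0 .
\]
Then $\nu=\theta+r\mu$ for some discrete valuation $\theta$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:J}(1), $\nu$ is defined on tails and on their finite unions.
Let $\theta$ have mass $\nu(T_{j,n})-\nu(T_{j,n+1})$ at $(j,n)$ for $n\in\N$,
and mass $\inf_n\nu(T_{j,n})$ at $(j,\infty)$. By telescoping, $\theta$ and
$\nu$ agree on tails, hence on finite disjoint unions of tails. In particular
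$\theta(\J)=\sup_k\nu(D_k)=\nu(\J)-r$.

Let $U$ be open and nonempty. Both $D_k$ and $U\cap D_k$ are finite disjoint
unions of tails, so
\[
\nu(U\cup D_k)=\nu(U)+\theta(D_k)-\theta(U\cap D_k).
\]
For large $k$ the sets $U\cup D_k$ are open, by Lemma~\ref{lemma:J}(2), and they
increase to $\J$. Letting $k\to\infty$ gives
$\nu(\J)=\nu(U)+\theta(\J)-\theta(U)$, that is, $\nu(U)=\theta(U)+r$.
\end{proof}

\begin{corollary}\label{cor:pc}
All continuous valuations $\nu$ on $\J$, bounded or not, are point-continuous.
\end{corollary}
\begin{proof}
Let $0\le t<\nu(U)$. If $\nu$ is bounded, write $\nu=\theta+r\mu$ and choose a
nonempty finite $A\subseteq U$ with $\theta(A)+r>t$. Then $\nu(V)>t$ for all
opens $V\supseteq A$.

In general, if some $x\in U$ has only open neighborhoods of infinite value, take
$A=\{x\}$. Otherwise $U$ is a directed union of opens of finite value, so
$t<\nu(W)<\infty$ for some open $W\subseteq U$. Now apply the bounded case to
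the valuation $V\mapsto\nu(V\cap W)$, which is below $\nu$.
\end{proof}

\subsection{The bounded minimal valuations on $\J$}

The next lemma is known. Instances of it occur in the proof
of~\cite[Proposition~3.12]{GJ}; see also~\cite[Lemma~3.1]{JX}.

\begin{lemma}\label{lemma:upper}
If $\theta\le\theta'$ are bounded discrete valuations on $\J$, then
$\theta(B)\le\theta'(B)$ for every upper set $B$.
\end{lemma}
\begin{proof}
We may assume that $B\neq\J$, and list $\J\setminus B$ as $x_0,x_1,\dots$, with
repetitions allowed. The opens $\J\setminus\da\{x_0,\dots,x_n\}$ decrease to
$B$, and the inequality holds on each of them.
\end{proof}

Mass that moves upward can leave its column only by entering $M$. So whatever
$D_k$ loses is made up for by $M$, and this suggests the following proof.

\begin{proposition}\label{prop:closed}
If a directed family $(\theta_i)_{i\in I}$ of discrete valuations on $\J$ has a
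bounded supremum $\nu$, then $\nu$ is discrete.
\end{proposition}
\begin{proof}
Order $I$ by $i\le i'$ if and only if $\theta_i\le\theta_{i'}$. The sets $M$,
$D_k\cup M$ and $D_k\cap M$ are upper sets. By Lemma~\ref{lemma:upper},
$\theta_i(M)$ increases to a finite limit $s$, and
\[
\theta_i(D_k)+\theta_i(M)=\theta_i(D_k\cup M)+\theta_i(D_k\cap M)
\]
increases with $i$. Also $\theta_i(D_k)$ converges to $\nu(D_k)$, because $D_k$
is a finite disjoint union of crescents. Therefore
\begin{align*}
\sup_k\nu(D_k)+s
&=\sup_k\sup_i\bigl(\theta_i(D_k)+\theta_i(M)\bigr)\\
&=\sup_i\bigl(\theta_i(\J)+\theta_i(M)\bigr) &&\text{exchanging the suprema}\\
&=\nu(\J)+s.
\end{align*}
Thus $r=0$ in Theorem~\ref{thm:decomposition}.
\end{proof}

\begin{theorem}\label{thm:minimal}
A bounded continuous valuation on $\J$ is minimal if and only if it is discrete.
If $\theta$ is bounded and discrete and $r>0$, then $\theta+r\mu$ is not minimal.
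\end{theorem}
\begin{proof}
A discrete valuation is the supremum of its partial sums, so it is minimal.
Conversely, consider the continuous valuations that are discrete or unbounded.
They include the simple ones, and they are closed under directed suprema by
Proposition~\ref{prop:closed}. So they include all minimal valuations.

The opens $U_k=\J\setminus\da\{(0,\infty),\dots,(k,\infty)\}$ are nonempty and
decrease to $\emptyset$. Every bounded discrete valuation tends to $0$ along
them, whereas $(\theta+r\mu)(U_k)\ge r$. Hence $\theta+r\mu$ is not discrete.
\end{proof}

Taking $\theta=0$ and $r=1$, and recalling Corollary~\ref{cor:pc}, we obtain the
first separation.

\begin{corollary}\label{cor:first}
On $\J$, $\mu$ is a non-minimal, point-continuous valuation. \qed
\end{corollary}

\section{Not every continuous valuation is point-continuous}
\label{sec:second}

The arguments for Lemma~\ref{lemma:eta} and Theorem~\ref{thm:notpc} below are
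those of~\cite[Lemma~4.18, Theorem~4.21]{GJ}, carried over to a setting that
includes the real line. For the former, see also~\cite[Corollary~2.12]{HLXZ}.

\subsection{The dcpo of countable compact sets}

Let $X$ be a first-countable Hausdorff space. We write $\CC X$ for the set of its
nonempty countable compact subsets, ordered by $\supseteq$; here countable
includes finite. In a Hausdorff space, a filtered family of nonempty compact
sets has a nonempty compact intersection, and any open set containing the
intersection contains a member of the family. So $\CC X$ is a dcpo, and
$\Box V=\set{Q\in\CC X}{Q\subseteq V}$ is Scott-open for every open $V$ of $X$.

\begin{lemma}\label{lemma:eta}
The map $\eta\colon X\to\CC X$, $x\mapsto\{x\}$, is a topological embedding.
\end{lemma}
\begin{proof}
Since $\eta$ is injective and $\eta^{-1}(\Box V)=V$, only continuity needs
proof, and we may test it on sequences. Let $x_n\to x$, and let $\mathcal U$ be
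a Scott-open set containing $\{x\}$. The sets
$Q_n=\{x\}\cup\set{x_k}{k\ge n}$ form a chain in $\CC X$ with supremum $\{x\}$,
so some $Q_n$ is in $\mathcal U$. For all $k\ge n$, $\{x_k\}$ is above $Q_n$,
hence in $\mathcal U$.
\end{proof}

\begin{theorem}\label{thm:notpc}
Let $m$ be a Borel measure on a first-countable, hereditarily Lindel\"of
Hausdorff space $X$. Assume that some open $U$ satisfies $0<m(U)<\infty$ and
$m(\{x\})=0$ for all $x\in U$. Then
$\overline m(\mathcal U)=m(\eta^{-1}(\mathcal U))$ defines a continuous
valuation on $\CC X$, and it is not point-continuous.
\end{theorem}
\begin{proof}
The restriction of $m$ to $\OO X$ is a continuous valuation, hence so is its
image $\overline m$ under the continuous map $\eta$. Let $t=m(U)/2$, so that
$0<t<\overline m(\Box U)$, and let $A$ be any finite subset of $\Box U$. The
union of the members of $A$ is a countable subset $\{x_1,x_2,\dots\}$ of $U$.
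Each $\{x_n\}$ is the intersection of a decreasing sequence of open subsets of
$U$, so $x_n$ has an open neighborhood $V_n$ with $m(V_n)\le t/2^n$. For
$V=\bigcup_nV_n$ we have $A\subseteq\Box V$ and
$\overline m(\Box V)=m(V)\le t$.
\end{proof}

The real line is second-countable, so the theorem applies to it with
$U={]0,1[}$. This already gives the second separation.

\begin{corollary}\label{cor:second}
The image of Lebesgue measure on the dcpo $\CC\real$ is a continuous valuation
that fails to be point-continuous. \qed
\end{corollary}

\subsection{The example on the Sorgenfrey line}

The Sorgenfrey line $\Rl$ is $\real$ with the intervals $[a,b[$ as a base. It is
first-countable and Hausdorff. Its Smyth powerdomain $\Smyth\Rl$ consists of all
its nonempty compact subsets, ordered by $\supseteq$. We need two classical
facts, which we prove for completeness.

\begin{lemma}\label{lemma:Rl}
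The space $\Rl$ is hereditarily Lindel\"of, and its compact subsets are
countable.
\end{lemma}
\begin{proof}
Let $(V_i)_{i\in I}$ be a family of opens. For rational $q$, let $A_q$ be the
set of those $x<q$ such that $[x,q[$ lies in some $V_i$. Then
$\bigcup_iV_i=\bigcup_qA_q$. Like any set of reals, $A_q$ has a countable subset
$S$ such that each of its points is above or equal to a point of $S$. The
intervals $[x,q[$ with $x\in S$ cover $A_q$, so countably many $V_i$ do. This
proves the first claim.

Let $Q$ be compact and $x\in Q$. The opens $\real\setminus[q,x[$, for rational
$q<x$, form a chain that covers $\real$, so one of them contains $Q$. For that
$q$ we have $x=\min(Q\cap[q,\infty[)$. Each point of $Q$ is thus determined by a
rational number.
\end{proof}

\begin{theorem}\label{thm:Rl}
Let $m$ be a Borel measure on $\Rl$ that is finite, nonzero and without point
masses on some open set. Its image $\overline m$ under the embedding
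$x\mapsto\{x\}$ is a continuous valuation on $\Smyth\Rl$, and it is not
point-continuous. This applies to Lebesgue measure.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:Rl}, $\Smyth\Rl=\CC\Rl$ and Theorem~\ref{thm:notpc} applies.
By the same lemma each open of $\Rl$ is a countable union of intervals, so
Lebesgue measure is a Borel measure on $\Rl$. For it, take $U=[0,1[$.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:decomposition}, Corollary~\ref{cor:pc},
Theorem~\ref{thm:minimal} and Corollary~\ref{cor:first} recover Theorem~3.4,
Corollary~3.10, Theorem~3.13 and Corollary~3.14 of~\cite{GJ}, and
Theorem~\ref{thm:Rl} is Theorem~4.21 there. The side results of that paper, on
finitely-valued valuations and on the finer structure of $\Rl$ and $\Smyth\Rl$,
are not needed for the separations, and we have not revisited them.

Some ingredients of Section~\ref{sec:johnstone} have precedents. Enlarging an
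open set within finitely many columns is used in~\cite[Lemma~3.8]{GJ}, and the
set $D_k\cup M$ appears in the proof of~\cite[Proposition~3.12]{GJ}. Evaluating
a directed family of simple valuations on arbitrary upper sets is an idea
from~\cite{GL05}. The savings here come from comparing an open set directly with
$\J$ along the chain $U\cup D_k$, and from the monotonic quantity
$\theta(D_k)+\theta(M)$. Both depend on the shape of $\J$, so they do not yield
the theorem of Ji and Xu for arbitrary countable dcpo's.

\end{document}
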